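\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Uniqueness and on-site symmetry of the ground states of a NLS with a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We identify the ground states of the one-dimensional Schr\"odinger equation with a focusing nonlinearity $|\Psi|^{p-1}\Psi$, where $p\geq 3$ is any real number, and with a bounded, even, periodic potential having one well per period.

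\noindent
At every frequency in the semi-infinite gap there is, up to lattice translations, exactly one positive standing wave of Morse index one. It is the ground state, it is even about the bottom of a well, and it is nondegenerate. All the other positive standing waves are orbitally unstable. No condition is imposed on the depth or on the period of the lattice. In particular, the result covers the edge of the spectrum, where the pinning of the soliton is expected to be exponentially weak.

\noindent
The proof continues the solutions on a half-line to complex boundary values. Through a maximum principle, the direction of the pinning force is then deduced from a rearrangement inequality for the \emph{defocusing} equation.
\end{abstract}

\section{Introduction}

This paper deals with the position and the uniqueness of the ground states of a nonlinear Schr\"odinger equation (NLS) in a one-dimensional lattice. The equation reads
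\begin{equation}\label{nls}
i\partial_t\Psi=-\partial_{xx}\Psi+V(x)\Psi-|\Psi|^{p-1}\Psi ,
\end{equation}
and the potential satisfies the following assumption.

\medskip\noindent
(V) \emph{The real function $V\in L^\infty(\R)$ is even and $2\ell$-periodic. It is nondecreasing on $(0,\ell)$, and it is not almost everywhere constant.}
\medskip

\noindent
So the bottoms of the wells lie at the points of $2\ell\Z$, and the tops of the barriers lie halfway between them. The sinusoidal potential of an optical lattice and the square-wave potential of a layered medium are the standard examples.

A positive standing wave is a solution $\Psi=e^{i\om t}u(x)$ with
\begin{equation}\label{stat}
-u''+(V+\om)u=u^p,\qquad u>0,\quad u\in H^1(\R).
\end{equation}
We consider the frequencies $\om>\om_0$, where $-\om_0$ is the bottom of the spectrum of $-\frac{d^2}{dx^2}+V$. Here the existence of a ground state, that is, of a solution of least action, is classical (see \cite{P} and references therein). Variational methods, however, do not tell where the ground state is located, whether it is unique up to lattice translations, or whether the linearized operator is invertible. Some form of the last property is a standard hypothesis in the construction of multibump solutions (see \cite{CZR} and the discussion in \cite{AW}).

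The physical literature has a definite expectation. There should be an \emph{on-site} soliton, centred at the bottom of a well, and an \emph{off-site} one, centred at the top of a barrier and always unstable. For the cubic equation this picture is supported by numerics and by formal asymptotics (\cite{PSK}, \cite{HAY}). These works also show where the difficulty lies. As $\om\to\om_0$ the soliton spreads over many cells, and the force that selects its position is smaller than any power of $\om-\om_0$. Its sign depends on a constant that lies beyond all orders of perturbation theory.

Rigorous results are available in limiting regimes. In the semiclassical one, solutions concentrating at a nondegenerate critical point of $V$ exist and are locally unique and nondegenerate (\cite{FW}, \cite{G}, \cite{AW}). Near the band edge, solitons centred at a point of symmetry of $V$ are constructed in \cite{IW}. Uniqueness at all frequencies is known for classes of even potentials with a single well on the whole line (see \cite{FIK} and references therein), through Schwarz rearrangement and Pohozaev identities. Both tools rely on the monotonicity of $V$ on a half-line. Rearrangement in Fourier space (\cite{LS}, \cite{BLS}) is another route to symmetry, but it requires an integer power and a sign for the Fourier transform of the potential. We are not aware of a uniqueness result for a periodic potential that holds at all frequencies.

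Our results can be summarized as follows. \emph{Let $p\geq3$, let $V$ satisfy {\rm (V)}, and let $\om>\om_0$. Then, up to translations by multiples of $2\ell$, problem \eqref{stat} has exactly one solution of Morse index one. This solution is the ground state, it is even about the bottom of a well, and the linearized operator has trivial kernel} (Theorem \ref{main}). Consequently, the ground states form a $C^1$ branch over the whole gap, and every other positive standing wave is orbitally unstable. Moreover, the separatrices of the stationary equation cross transversally for all values of the parameters (Corollary \ref{final}). The powers $1<p<3$ are not covered.

Let us sketch the method. Given $x\in\R$ and a complex number $\zeta$ with $0\le\arg\zeta\le\pi/(p-1)$, we show that there is exactly one ``admissible'' solution on $(-\infty,x)$ taking the value $\zeta$ at $x$. Call $S(x,\zeta)$ its action. For real $\zeta=r$ this solution is real up to a turning point $r_*(x)$, and it is complex beyond it. A solution of Morse index one can sit only where $r_*(x)-r_*(-x)$ changes sign. This difference is delicate, but it is controlled by
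$$B(x,r)=\im S(x,r)-\im S(-x,r),$$
and $B$ obeys a maximum principle, being the imaginary part of a solution of a Beltrami equation. Thus one needs the sign of $B$ only as $r\to\infty$. In this limit, for $p>3$, one can move $\zeta$ to the other side of the sector. There the equation becomes real and \emph{defocusing}, and its action is the minimum of a convex functional. A rearrangement performed in each cell of the lattice then gives the sign, and no exponentially small quantity has to be estimated.

Several ingredients have well-known precedents. Complex singularities govern the theory of exponentially small splitting of separatrices (see e.g.\ \cite{Ge}). The fact that the difference of two generating functions solves a linear transport equation is the basis of the Hamilton--Jacobi approach to that theory \cite{Sa}. Our conformal parametrization of the complex solutions is modelled on Biane's analysis of the complex Burgers equation \cite{Bi}. The a priori bounds are of Keller--Osserman type (\cite{K}, \cite{O}), and are obtained by testing a stability inequality, as is customary for stable solutions \cite{D}. The rearrangement is a polarization \cite{BS}.

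The plan of the paper is the following. Section 2 collects standard facts. In section 3 we solve the complex boundary value problem on a half-line (proposition \ref{bvp}). In section 4 we prove the rearrangement inequality (lemma \ref{polar}) and determine the sign of $B$ (proposition \ref{sign}). Section 5 contains the identification of the ground state, and section 6 its dynamical consequences.

\subsection{Notation}

\noindent
- We set $\sigma=p-1\ge2$, $q=p+1$, $\alpha=\pi/\sigma\in(0,\pi/2]$ and $W=V+\om$.

\noindent
- $K=\{\rho e^{i\vartheta}:\rho\ge0,\ 0\le\vartheta\le\alpha\}$, and $K^\circ$ is its interior. Powers of elements of $K$ are principal values.

\noindent
- $I_x=(-\infty,x)$. Functions in $H^1_0(I_x)$ are extended by zero.

\noindent
- $Q(f)=\int(|f'|^2+W|f|^2)$, and $\|\cdot\|_q$ is the norm of $L^q(\R)$.

\noindent
- $P_0(\zeta)=-i\sqrt{2/q}\;\zeta^{q/2}$ for $\zeta\in K$.

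\section{Preliminaries}

Since $\om>\om_0$, there are constants $\Lambda,\nu>0$ such that
\begin{equation}\label{coer}
|W|\le\Lambda,\qquad Q(f)\ge\nu\|f\|_{H^1}^2\quad\mbox{for all } f\in H^1(\R).
\end{equation}
Up to the end of section 3 we use only that $W$ is real, is $2\ell$-periodic, and satisfies \eqref{coer}.

\subsection{The variational problem}

A \emph{ground state} is a minimizer of the action $\frac12Q(f)-\frac1q\|f\|_q^q$ on the Nehari manifold $\{f\ne0: Q(f)=\|f\|_q^q\}$. Up to a constant factor, this is the same as a minimizer of $Q(f)/\|f\|_q^2$. A normalized minimizing sequence for this quotient is bounded in $H^1$ and stays away from zero in $L^\infty$. After lattice translations it has a nonzero weak limit, which is a minimizer by the Brezis--Lieb lemma \cite{BL}. Every ground state is, up to a constant phase, a solution of \eqref{stat}.

To a solution $u$ of \eqref{stat} we associate the operator
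$$L_u=-\frac{d^2}{dx^2}+W-pu^{\sigma},$$
whose essential spectrum lies in $[\om-\om_0,\infty)$. The \emph{Morse index} of $u$ is the number of negative eigenvalues of $L_u$. It is at least one, because $(u,L_uu)=-\sigma\|u\|_q^q<0$. It equals one for a ground state, because the Nehari manifold has codimension one.

\subsection{Solutions decaying at $-\infty$}

By Floquet theory, $\psi''=W\psi$ has a solution $\psi$ which is the product of an increasing exponential and a positive periodic function. The kernel $k(y,t)=\psi(t)^2\int_t^y\psi^{-2}$ is then bounded for $t\le y$. Let $Z\in L^1\cap L^\infty(I_x)$. The solutions of $f''=(W-Z)f$ that are square integrable at $-\infty$ are the multiples of $f_Z=\psi U$, where
\begin{equation}\label{volterra}
U(y)=1-\int_{-\infty}^yk(y,t)Z(t)U(t)\,dt .
\end{equation}
For real $Z$ we recall Jacobi's criterion:
\begin{equation}\label{jacobi}
Q(g)\ge\int Zg^2\ \mbox{ for all real } g\in H^1_0(I_x)\quad\Longleftrightarrow\quad f_Z>0\ \mbox{ on } I_x .
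\end{equation}

Now consider the equation
\begin{equation}\label{ode}
u''=Wu-u^p .
\end{equation}
For $c\neq0$ in a complex neighbourhood of $K\setminus\{0\}$, we look for a solution $u_c=c\psi U$ by solving \eqref{volterra} with $Z=c^\sigma\psi^\sigma U^\sigma$. On a half-line far to the left, the contraction principle gives a unique solution $U$ close to $1$, holomorphic in $c^\sigma$. We continue $u_c$ to the right as long as it is finite and nonzero, defining its powers by continuity. The following facts are immediate.

\noindent
- If $u_c$ exists on $(-\infty,x]$, so does $u_{c'}$ for $c'$ near $c$. The map $c'\mapsto u_{c'}/\psi$ is holomorphic, with values in the bounded continuous functions on $(-\infty,x]$.

\noindent
- If $\arg c$ is $0$ or $\alpha$, then $c^\sigma$ is real and $\arg u_c$ is constant.

\noindent
- The function $\varphi_c=\partial_cu_c$ is $f_Z$ with $Z=pu_c^\sigma$.

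\noindent
- As $c\to0$ one has $u_c'(x)=O(|c|)$ and, uniformly on $(-\infty,x]$,
\begin{equation}\label{small}
u_c=c\psi\,(1+O(|c|^\sigma)),\qquad\varphi_c=\psi\,(1+O(|c|^\sigma)).
\end{equation}

\noindent
- Every solution $u\in H^1(I_x)$ of \eqref{ode} with values in $K\setminus\{0\}$ equals $u_c$ for some $c\in K\setminus\{0\}$. To see this, apply \eqref{volterra} with $Z=u^\sigma$.

\subsection{The defocusing problem}

The function $e^{i\alpha}w$, with $w>0$, solves \eqref{ode} if and only if $w''=Ww+w^p$. For $r>0$ define
\begin{equation}\label{D}
D(x,r)=\min\Big\{\int_{I_x}\Big(\frac{w'^2}2+\frac{Ww^2}2+\frac{|w|^q}q\Big):\ w\in H^1(I_x,\R),\ w(x)=r\Big\}.
\end{equation}
By \eqref{coer}, the functional is coercive and strictly convex on this affine space. Its minimizer is positive, and it is the only positive $H^1$ solution of $w''=Ww+w^p$ with $w(x)=r$. In particular, the graphs of two distinct positive solutions in $H^1(I_x)$ do not meet.

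\section{Complex solutions on a half-line}

\begin{defi}
A solution $u\in H^1(I_x)$ of \eqref{ode} is \emph{admissible at $x$} if it takes values in $K$ and, in case it is real, if $Q(g)\ge p\int u^\sigma g^2$ for all real $g\in H_0^1(I_x)$.
\end{defi}

\noindent
Such a solution is of class $C^1$ up to the point $x$. The aim of this section is the following result.

\begin{prop}\label{bvp}
For every $x\in\R$ and $\zeta\in K$ there is exactly one solution which is admissible at $x$ and satisfies $u(x)=\zeta$. It depends continuously on $(x,\zeta)$, and holomorphically on $\zeta\in K^\circ$. Furthermore:

\noindent
a) The real nonzero admissible solutions are the $u_c$ with $0<c\le c_*(x)$, for some finite $c_*(x)$. One has $\varphi_c>0$ on $(-\infty,x]$ for $c<c_*(x)$, while $\varphi_{c_*(x)}(x)=0$.

\noindent
b) The function $r_*(x):=u_{c_*(x)}(x)$ is bounded. For $\zeta=r>0$, the admissible solution is real if $r\le r_*(x)$, and it satisfies $\im u'(x)<0$ if $r>r_*(x)$.
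\end{prop}

\noindent
We prepare the proof with three lemmas.

\subsection{A priori estimates}

\begin{lemma}\label{angle}
Let $u=\rho e^{i\vartheta}\not\equiv0$ be admissible at $x$. Then $u$ has no zeros in $I_x$, and one of the following holds: $\vartheta\equiv0$; $\vartheta\equiv\alpha$; or $0<\vartheta<\alpha$ on $I_x$ and $\im(\bar uu')<0$ on $(-\infty,x]$. In all cases
\begin{equation}\label{stab}
Q(g)\ge\int\rho^\sigma\,\frac{\sin p\vartheta}{\sin\vartheta}\,g^2\qquad\mbox{for all real }g\in H^1_0(I_x),
\end{equation}
where the quotient is understood as $p$ when $\vartheta=0$.
\end{lemma}

\begin{proof}
At an interior zero of $u$, the derivative would belong to $K\cap(-K)=\{0\}$, which forces $u\equiv0$. Hence $u=u_c$ with $c\in K\setminus\{0\}$. If $c\in\partial K$, then $\vartheta$ is constant. If $c\in K^\circ$, then
$$\rho^2\vartheta'(y)=\im(\bar uu')(y)=-\int_{-\infty}^y\rho^q\sin\sigma\vartheta<0,$$
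which gives the third alternative. For real $u$, inequality \eqref{stab} is part of the definition. Otherwise, $\im u$ is a positive solution of $f''=(W-Z)f$ with $Z=\rho^\sigma\sin p\vartheta/\sin\vartheta$, and \eqref{jacobi} applies.
\end{proof}

\begin{lemma}\label{apriori}
There are positive constants $C,\delta,M_0$, depending only on $\Lambda$, $\nu$ and an upper bound for $p$, such that every solution $u$ admissible at $x$ has the following properties.

\noindent
a) For $0<t\le1$, $|u(x-t)|\le Ct^{-2/\sigma}$ and $|u'(x-t)|\le Ct^{-1-2/\sigma}$. For $t\ge1$, both quantities are bounded by $Ce^{-\delta t}$.

\noindent
b) If $u(x)=0$, then $u\equiv0$.

\noindent
c) If $M:=\sup_{I_x}|u|\ge M_0$, then $u$ is not real, and
$$|u(x)|\ge M/2,\qquad|u'(x)-P_0(u(x))|\le CM^{1-\sigma/2}.$$
\end{lemma}

\begin{proof}
Let $\chi$ be real, bounded and Lipschitz, with $\chi(x)u(x)=0$. The function $v=\im(e^{i\alpha}\bar u)=\rho\sin(\alpha-\vartheta)$ solves $-v''+Wv=\rho^p\sin(\alpha-p\vartheta)$. Therefore
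$$Q(\chi v)=\int\chi'^2v^2+\int\chi^2\rho^q\sin(\alpha-\vartheta)\sin(\alpha-p\vartheta).$$
We insert $g=\chi v$ in \eqref{stab} and use the identity
$$\sin(\alpha-\vartheta)\sin p\vartheta-\sin\vartheta\sin(\alpha-p\vartheta)=\sin\alpha\sin\sigma\vartheta .$$
This gives
$$\int\chi^2\rho^q\,h(\vartheta)\le\int\chi'^2\rho^2,\qquad h(\vartheta):=\sin\alpha\,\sin(\alpha-\vartheta)\,\frac{\sin\sigma\vartheta}{\sin\vartheta}.$$
The function $h$ is positive on $[0,\alpha)$ and vanishes exactly to second order at $\alpha$, so $1+\cos\sigma\vartheta\le Ch(\vartheta)$. Since $Q(\chi u)=\int\chi'^2\rho^2+\int\chi^2\rho^q\cos\sigma\vartheta$, we conclude that
\begin{equation}\label{cacc}
Q(\chi u)+\int\chi^2\rho^q\le C\int\chi'^2\rho^2 .
\end{equation}
The choice $\chi\equiv1$ proves b).

To prove a), let $0<t\le1$. Let $\phi$ be a cutoff equal to $1$ on $[x-2t,x-t]$, supported in $[x-3t,x-t/2]$, with $|\phi'|\le2/t$. Take $\chi=\phi^{1+2/\sigma}$. By H\"older's inequality,
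$$\int\chi'^2\rho^2\le Ct^{-2+\sigma/q}\Big(\int\chi^2\rho^q\Big)^{2/q}.$$
So both sides of \eqref{cacc} are bounded by $Ct^{-1-4/\sigma}$, and \eqref{coer} gives $\sup|\chi u|^2\le Ct^{-4/\sigma}$. The bound on $u'$ follows from \eqref{ode} by interpolation on $[x-2t,x-t]$.

Next take $\chi(y)=\phi(y)\min\{e^{\delta(x-y)},n\}$, where now $\phi=1$ for $y\le x-1$ and $\phi=0$ for $y\ge x-\frac12$. The right-hand side of \eqref{cacc} is at most $C\delta^2\int\chi^2\rho^2+C$. For small $\delta$ the first term is absorbed by \eqref{coer}. Letting $n\to\infty$ we obtain the exponential decay of $u$, and that of $u'$ follows by interpolation.

We turn to c). Interpolation on intervals of length $M^{-\sigma/2}$ gives $|u'|\le CM^{q/2}$. The quantity $E_0=\frac12u'^2+\frac1qu^q$ satisfies $E_0'=Wuu'$. Hence, by a),
$$|E_0|\le C+C\int_0^1\min\{M^{2+\sigma/2},\,t^{-1-4/\sigma}\}\,dt\le CM^2\qquad\mbox{on }(-\infty,x].$$
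Let $y_0\le x$ be a maximum point of $|u|$, and let $[y_1,y_2]$ be the component of $\{y\le x:|u(y)|\ge M/2\}$ that contains it. On this interval
\begin{equation}\label{pm}
u'=\pm P_0(u)\,(1+O(M^{-\sigma})),
\end{equation}
with a fixed sign. Set $f=u^{-\sigma/2}$ and $m=M^{-\sigma/2}$. Then $\im f\le0$, $|f|\le2^{\sigma/2}m$, and
$$f'=\pm i\,\frac\sigma2\sqrt{\frac2q}\;(1+O(M^{-\sigma})).$$
It follows that $y_2-y_1\le Cm$, that $\im f$ is monotone, and that $\re f$ varies by $O(mM^{-\sigma})$. Since $|f(y_1)|=2^{\sigma/2}m\ge2m$ and $|f(y_0)|=m$, the function $|\im f|$ must decrease. So the sign in \eqref{pm} is $+$. But then $|f|<2m$ on $[y_0,y_2]$, and therefore $y_2=x$. Evaluating \eqref{pm} at $x$ gives the estimate. It also shows that $u$ is not real, since $P_0$ is purely imaginary on the positive axis.
\end{proof}

\begin{lemma}\label{compact}
Let $W_n$ satisfy \eqref{coer} with the same constants. Suppose that $W_n\to W$ in $L^1_{\rm loc}$, $3\le p_n\to p$ and $x_n\to x$. Let $u_n$ be admissible at $x_n$ for the data $(W_n,p_n)$, with $u_n(x_n)$ bounded. Then, along a subsequence, $u_n(x_n+\cdot)\to u(x+\cdot)$ in $C^1((-\infty,0])$ and in $H^1(I_0)$, where $u$ is admissible at $x$. If $W_n=W$ and $p_n=p$, the corresponding parameters $c$ converge as well (we put $c=0$ for $u\equiv0$).
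\end{lemma}

\begin{proof}
By lemma \ref{apriori}, the functions $u_n$, $u_n'$ and $u_n''$ are uniformly bounded and have uniformly exponential tails. So a subsequence converges, and the limit solves \eqref{ode}. The potential in \eqref{stab} is a continuous function of $u\in K$ and of $p$, so \eqref{stab} passes to the limit and $u$ is admissible. The last statement follows from \eqref{volterra}, because the potentials $Z=u_n^\sigma$ converge in $L^1$.
\end{proof}

\subsection{The boundary value problem}

\begin{proof}[Proof of proposition \ref{bvp}]
\emph{1. Interior values.} Let $\mathcal U_x$ be the set of the $c\in K^\circ$ such that $u_c$ exists on $(-\infty,x]$ and takes values in $K^\circ$ there. This set is open, and $\Phi(c)=u_c(x)$ is a holomorphic map from $\mathcal U_x$ to $K^\circ$. By lemmas \ref{compact} and \ref{angle} the map is proper. Hence it takes every value in $K^\circ$ the same finite number of times, counted with multiplicity.

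By lemmas \ref{compact} and \ref{apriori} b), small values of $\Phi$ have only small preimages. By \eqref{small}, $\re\varphi_c(x)>0$ on the convex set $\{c\in K^\circ:|c|<\ve\}$, so $c\mapsto u_c(x)$ is injective there. Moreover, small $c$ of argument $\alpha/2$ belong to $\mathcal U_x$. So the number of preimages is one, and $\Phi$ is biholomorphic. We write $c(x,\zeta)$ for its inverse. By lemma \ref{compact} and uniqueness, this function is continuous on $\R\times K^\circ$.

\medskip\noindent
\emph{2. Boundary values.} For $\zeta\in\partial K$, existence follows from step 1 and lemma \ref{compact}. For $\zeta=0$, uniqueness is lemma \ref{apriori} b). For $\arg\zeta=\alpha$, lemma \ref{angle} gives $\vartheta\equiv\alpha$, and uniqueness follows from section 2.3.

Let $\zeta=r>0$. Denote by $\Gamma$ the set of the limit points of $c(y,\zeta')$ as $(y,\zeta')\to(x,r)$ with $y\le x$ and $\zeta'\in K^\circ$. It is a decreasing intersection of compact connected sets, so it is connected. By lemma \ref{compact}, if $c\in\Gamma$ then $u_c$ is admissible at $x$ and $u_c(x)=r$.

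Conversely, every $c$ with these two properties lies in $\Gamma$. Indeed, if $u_c$ is not real, then $c=c(y,u_c(y))$ for all $y<x$. If $u_c$ is real and $y<x$, then by \eqref{jacobi} $\varphi_c/\psi$ has a positive lower bound on $(-\infty,y]$. So $c+i\ve\in\mathcal U_y$ for small $\ve>0$, and we let $\ve\to0$ and $y\to x$.

Finally, let $c_0\in\Gamma$ be a limit point of $c(x,\zeta')$ as $\zeta'\to r$. The function $c\mapsto u_c(x)$ is holomorphic and nonconstant near $c_0$, so $c_0$ is an isolated solution of $u_c(x)=r$. Since $\Gamma$ is connected, $\Gamma=\{c_0\}$. This proves uniqueness, and continuity follows from lemma \ref{compact}.

\medskip\noindent
\emph{3. Real solutions.} Let $u_{c_1}$ be admissible at $x$, with $c_1>0$, and let $0<c<c_1$. The three functions $u_c$, $u_{c_1}-u_c$ and $\varphi_c$ are positive near $-\infty$. Suppose that $y\le x$ is the first point where one of them, say $f$, vanishes. On $I_y$ we have $0<u_c<u_{c_1}$, so $f$ solves an equation $f''=(W-Z)f$ with $Z<pu_{c_1}^\sigma$. Then the restriction of $f$ to $I_y$ satisfies $Q(f)<p\int u_{c_1}^\sigma f^2$, which contradicts admissibility.

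Hence all three functions are positive on $(-\infty,x]$. By \eqref{jacobi} and \eqref{small}, the admissible $c>0$ form a nonempty interval with left endpoint $0$, on which $u_c(x)$ is increasing. By lemma \ref{apriori} c) we have $u_c<M_0$. So, by lemma \ref{compact}, the interval is bounded and contains its right endpoint $c_*(x)$. By maximality, $\varphi_{c_*(x)}(x)=0$. This proves a). Point b) follows from a), from uniqueness and from lemma \ref{angle}.
\end{proof}

\subsection{The action as a function of the boundary value}

If $u$ is the solution given by proposition \ref{bvp}, we set
$$P(x,\zeta)=u'(x),\qquad S(x,\zeta)=\int_{I_x}\mathcal L(u),\qquad\mathcal L(u):=\frac{u'^2}2+\frac{Wu^2}2-\frac{u^q}q .$$
There is no complex conjugation in these formulas. By lemma \ref{compact} and uniqueness, $P$ and $S$ are continuous in $(x,\zeta)$, and also with respect to $(W,p)$ in the sense of that lemma. Notice that
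\begin{equation}\label{ray}
S(x,re^{i\alpha})=e^{2i\alpha}D(x,r).
\end{equation}

\begin{lemma}\label{hj}
On $\R\times K$ one has
\begin{equation}\label{hjeq}
\partial_\zeta S=P,\qquad\partial_x\Big(S-\frac{\zeta^2}2\int_0^xW\Big)=-\frac{P^2}2-\frac{\zeta^q}q .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand sides are continuous, so it suffices to consider $\zeta\in K^\circ$. The first identity is the formula for the first variation of the action. For the second, continue $u$ slightly beyond $x$. As $y\to x$,
$$S(y,u(y))-S(x,\zeta)=\int_x^y\mathcal L(u),\qquad S(y,u(y))-S(y,\zeta)=P(x,\zeta)^2(y-x)+o(y-x).$$
Subtracting these relations gives the result.
\end{proof}

\begin{lemma}\label{top}
Let $p>3$ and let $W$ be Lipschitz. There is a function $R$ such that, as $r\to\infty$ and uniformly in $x$,
$$S(x,r)=e^{2i\alpha}D(x,r)+R(W(x),r)+O(r^{1-\sigma/2}).$$
\end{lemma}

\begin{proof}
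Let $|\zeta|=r$ be large, and let $u$ be the admissible solution with $u(x)=\zeta$. By lemma \ref{apriori}, $|u|\le2r$, and so $|u(x-t)|^2\le Crt^{-2/\sigma}$ for $0<t\le1$. Since $\sigma>2$, it follows that $\int_{I_x}|u|^2\le Cr$. The energy $E=E_0-\frac12Wu^2$ satisfies $E'=-\frac12W'u^2$, so $|E(x)|\le Cr$. In other words,
$$P(x,\zeta)^2=P_0(\zeta)^2+W(x)\zeta^2+O(r).$$
By lemma \ref{apriori} c), $P/P_0\to1$. Taking the square root, we find
$$P(x,\zeta)=P_0(\zeta)+\frac{W(x)\zeta^2}{2P_0(\zeta)}+O(r^{-\sigma/2}).$$
Now integrate $\partial_\zeta S=P$ along the circular arc from $re^{i\alpha}$ to $r$, and use \eqref{ray}. The integral of the first two terms depends only on $W(x)$ and $r$.
\end{proof}

\section{Comparison of the left and the right half-line}

From now on $W=V+\om$, with $V$ as in (V). Since $W$ is even, the reflection $y\mapsto-y$ turns the problem on $(x,\infty)$ into the problem on $I_{-x}$. We therefore compare the points $x$ and $-x$.

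\subsection{A rearrangement inequality}

\begin{lemma}\label{polar}
For all $x\in(0,\ell)$ and $r>0$ one has $D(x,r)\le D(-x,r)$. There is an $x\in(0,\ell)$ for which the inequality is strict for all $r>0$.
\end{lemma}

\begin{proof}
Set $W_\pm(y)=W(x\pm y)$. Then $D(\mp x,r)$ is the minimum of
$$\mathcal E_\pm(w)=\int_0^\infty\Big(\frac{w'^2}2+\frac{W_\pm w^2}2+\frac{|w|^q}q\Big),\qquad w(0)=r .$$
Both potentials are $2\ell$-periodic, and $W_-(y)=W_+(2\ell-y)$. Moreover, $W_+\ge W_-$ on $(0,\ell)$. Indeed, $W$ is a nondecreasing function of the distance from $2\ell\Z$, and $\min\{x+y,2\ell-x-y\}\ge|x-y|$ for $0<y<\ell$.

Let $w$ be the minimizer of $\mathcal E_+$. The functions $w$ and $w(\cdot+2\ell)$ are distinct positive decaying solutions of the same equation, so their graphs do not meet. As $w$ tends to zero, it must be
\begin{equation}\label{decr}
w(y+2\ell)<w(y)\qquad\mbox{for all }y\ge0 .
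\end{equation}
In each cell $[2n\ell,2(n+1)\ell]$, let $\check w$ be the reflection of $w$ about the midpoint. Define $w^*=\max\{w,\check w\}$ on the first half of the cell, and $w^*=\min\{w,\check w\}$ on the second half. By \eqref{decr}, $w^*=w$ at the endpoints of all the cells. Hence $w^*\in H^1(0,\infty)$ and $w^*(0)=r$. The integrals of $w'^2$ and of $w^q$ are unchanged. Pairing each point with its mirror image in the cell, we obtain
$$\mathcal E_+(w)-\mathcal E_-(w^*)=\frac12\sum_{n\ge0}\int_{2n\ell}^{(2n+1)\ell}(W_+-W_-)\max\{w^2-\check w^2,0\}\ \ge\ 0 .$$
This proves the inequality.

Since $W$ is monotone and nonconstant on $(0,\ell)$, there is an $x\in(0,\ell)$ such that $W(x+y)>W(x-y)$ for all small $y>0$. For such an $x$, the term with $n=0$ is positive by \eqref{decr}.
\end{proof}

\subsection{The maximum principle}

For $x\in\R$ and $r\ge0$ we define
\begin{equation}\label{B}
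B(x,r)=\im S(x,r)-\im S(-x,r)=\int_0^r\big(\im P(x,s)-\im P(-x,s)\big)\,ds .
\end{equation}
This function is continuous. It is odd and $2\ell$-periodic in $x$, so it vanishes for $x\in\ell\Z$. By proposition \ref{bvp} it also vanishes outside the set
$$G=\big\{(x,r): r>\min\{r_*(x),r_*(-x)\}\big\}=\big\{(x,r):\im P(x,r)+\im P(-x,r)<0\big\}.$$
The set $G_+=G\cap\{0<x<\ell\}$ is open. It is connected, because $r_*$ is bounded.

\begin{prop}\label{sign}
For every $p\ge3$ one has $B<0$ on $G_+$.
\end{prop}

\begin{proof}
\emph{1. A Beltrami equation.} Set $A(x,r)=S(x,r)+\overline{S(-x,r)}$, so that $B=\im A$. As $W$ is even, the terms containing $\int W$ in \eqref{hjeq} cancel. So $A$ is of class $C^1$, with
$$\partial_rA=P(x,r)+\overline{P(-x,r)},\qquad\partial_xA=-\frac12\Big(P(x,r)^2-\overline{P(-x,r)}^{\,2}\Big).$$
Consequently
$$\partial_xA+\mu\,\partial_rA=0,\qquad\mu:=\frac12\Big(P(x,r)-\overline{P(-x,r)}\Big).$$
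The coefficient $\mu$ is continuous, and $\im\mu<0$ on $G$. The Jacobian of $A$ equals $\im\mu\,|\partial_rA|^2$, while $|\nabla A|^2=(1+|\mu|^2)|\partial_rA|^2$. Thus $\bar A$ is quasiregular on every relatively compact subdomain of $G_+$. By Sto\"ilow's theorem, a nonconstant quasiregular map of a planar domain is open (see \cite{AIM}, section 5.5). Therefore, \emph{if $B$ has a local maximum in $G_+$, then it is constant in $G_+$}.

\medskip\noindent
\emph{2. The case of a Lipschitz potential and $p>3$.} Since $W(x)=W(-x)$, lemma \ref{top} gives
$$B(x,r)=\sin2\alpha\,\big(D(x,r)-D(-x,r)\big)+o(1)\qquad\mbox{as }r\to\infty,$$
uniformly in $x$. Here $\sin2\alpha>0$, so lemma \ref{polar} yields
$$\limsup_{r\to\infty}\ \max_{0\le x\le\ell}B(x,r)\le0 .$$
If $B$ took a positive value in the half-strip $[0,\ell]\times[0,\infty)$, it would attain a positive maximum at a point of $G_+$. By step 1 it would be a positive constant on $G_+$, which contradicts the last inequality. Hence $B\le0$ in the half-strip.

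\medskip\noindent
\emph{3. The general case.} Choose Lipschitz potentials $W_n$ that have the properties listed in (V), with $|W_n|\le\Lambda$ and $W_n\to W$ in $L^1(0,2\ell)$. Since
$$\int|W_n-W||f|^2\le C\|W_n-W\|_{L^1(0,2\ell)}\|f\|_{H^1}^2 ,$$
they satisfy \eqref{coer} with $\nu/2$ in place of $\nu$, for large $n$. Apply step 2 to $W_n$ and $p_n=p+1/n$. By the continuity of $S$ with respect to $(W,p)$, we get again $B\le0$ in the half-strip.

\medskip\noindent
\emph{4. Strict inequality.} Suppose that $B$ vanishes at a point of $G_+$. By step 1 it vanishes in the whole half-strip, so $\im P(x,r)=\im P(-x,r)$ there. Fix $x$ as in the second part of lemma \ref{polar}, and consider
$$H(Y)=\frac{P(x,\zeta)-P(-x,\zeta)}{\zeta},\qquad Y=\zeta^\sigma,\quad\zeta\in K\setminus\{0\}.$$
This function is holomorphic in the upper half-plane and continuous up to $\R\setminus\{0\}$. It is real for $Y>0$ by the above. It is real for $Y<0$ because both solutions have constant argument $\alpha$. It is bounded near $0$ by section 2.2, and it tends to zero at infinity by lemma \ref{apriori} c).

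By Schwarz reflection and Liouville's theorem, $H\equiv0$. Then $S(x,\cdot)=S(-x,\cdot)$, and \eqref{ray} gives $D(x,\cdot)=D(-x,\cdot)$. This contradicts lemma \ref{polar}.
\end{proof}

\begin{cor}\label{folds}
If $r_*(x)<r_*(-x)$, then $x\in(0,\ell)+2\ell\Z$.
\end{cor}

\begin{proof}
For $r_*(x)<r<r_*(-x)$, formula \eqref{B} and proposition \ref{bvp} b) give $B(x,r)<0$. On the other hand, $B\ge0$ for $x\in[-\ell,0]+2\ell\Z$, by proposition \ref{sign} and the symmetries of $B$.
\end{proof}

\section{Identification of the ground state}

\begin{theorem}\label{main}
Let $p\ge3$, let $V$ satisfy {\rm (V)}, and let $\om>\om_0$. There is an even solution $u_\om$ of \eqref{stat} such that the solutions of Morse index one are exactly the functions
$$u_\om(\cdot-2n\ell),\qquad n\in\Z .$$
Up to a constant phase, these are exactly the ground states. Furthermore, $\ker L_{u_\om}=\{0\}$.
\end{theorem}

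Two lemmas are needed. Let $u$ be a solution of \eqref{stat} of Morse index one. Let $\varphi^-$ and $\varphi^+$ be nonzero solutions of $L_u\varphi=0$ that decay at $-\infty$ and at $+\infty$, respectively. Since $L_u$ is not nonnegative, \eqref{jacobi} shows that $\varphi^-$ has a first zero $b$, and that $\varphi^+$ has a last zero $a$.

\begin{lemma}\label{ab}
One has $a\le b$. The function $u$ is admissible at $x$ for $x\le b$, and $u(-\,\cdot)$ is admissible at $-x$ for $x\ge a$. Moreover,
$$u(x)<r_*(x)\ \mbox{ for }x<b,\qquad u(b)=r_*(b),$$
$$u(x)<r_*(-x)\ \mbox{ for }x>a,\qquad u(a)=r_*(-a).$$
\end{lemma}

\begin{proof}
Suppose that $b<x<a$. By \eqref{jacobi}, the quadratic form of $L_u$ takes negative values both on $H^1_0(-\infty,x)$ and on $H^1_0(x,\infty)$. The Morse index would then be at least two. The other statements follow from \eqref{jacobi} and proposition \ref{bvp} a), applied to $u$ and to $u(-\,\cdot)$.
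\end{proof}

\begin{lemma}\label{nondeg}
One has $a<b$.
\end{lemma}

\begin{proof}
Suppose that $a=b=x_0$, and set $r_0=u(x_0)$, $v_0=u'(x_0)$. By proposition \ref{sign} and the symmetries of $B$, there is $\delta_0>0$ with the following property:

\medskip\noindent
$(*)$ \emph{in the strip $x_0<x<x_0+\delta_0$, the function $B$ does not change sign, and it does not vanish on $G$.}
\medskip

\noindent
We show that this is incompatible with the behaviour of $B$ near $(x_0,r_0)$.

\medskip\noindent
\emph{1. Local description of the decaying solutions.} For small complex $\xi,s$ and small real $t$, let $U(t;\xi,s)$ be the value at $x_0+t$ of the solution of \eqref{ode} with Cauchy data $(r_0+\xi,v_0+s)$ at $x_0$. It is holomorphic in $(\xi,s)$, and
\begin{equation}\label{taylor}
\begin{split}
U(t;\xi,s)&=u(x_0+t)+\xi+st+O\big(t^2(|\xi|+|s|)\big),\\
\partial_tU(t;\xi,s)&=u'(x_0+t)+s+O\big(|t|(|\xi|+|s|)\big).
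\end{split}
\end{equation}
Write $u=u_c$, $\varphi=\varphi_c$ and $\varphi_2=\partial_c^2u_c$. Then $\varphi>0$ on $I_{x_0}$, $\varphi(x_0)=0$ and $\varphi'(x_0)<0$. Integrating the identity
$$(\varphi\varphi_2'-\varphi'\varphi_2)'=-p\sigma u^{\sigma-1}\varphi^3$$
over $I_{x_0}$, we get $\varphi_2(x_0)<0$. So the Cauchy data of the solutions $u_{c'}$, with $c'$ near $c$, form a curve $\xi=F_-(s)$. By reflection, the solutions near $u$ that decay at $+\infty$ form a curve $\xi=F_+(s)$. The functions $F_\pm$ are holomorphic, they are real for real $s$, and
$$F_\pm(s)=-\tfrac12\kappa_\pm s^2+O(s^3),\qquad\kappa_\pm>0 .$$

For $\lambda\in[0,1]$, let $F_\lambda=\lambda F_-+(1-\lambda)F_+$ and $\kappa_\lambda=\lambda\kappa_-+(1-\lambda)\kappa_+$. Fix $\tau\ge0$ and $\eta\in\R$, and for small $\ve>0$ put
$$t=\ve\tau,\qquad x=x_0+t,\qquad r=u(x)+\ve^2\eta .$$
By Rouch\'e's theorem, the equation
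\begin{equation}\label{root}
U(t;F_\lambda(s),s)=r
\end{equation}
has exactly two roots in a small fixed disc around $s=0$. With $s=\ve z$, by \eqref{taylor} it takes the form
$$-\tfrac12\kappa_\lambda z^2+\tau z=\eta+O(\ve).$$
Hence the two roots are real if $\eta<\tau^2/(2\kappa_\lambda)$. If $\eta>\tau^2/(2\kappa_\lambda)$ they are simple and complex conjugate, and the one in the lower half-plane is
\begin{equation}\label{slambda}
s_\lambda=\ve\Big(\frac\tau{\kappa_\lambda}-i\sqrt{\frac{2\eta}{\kappa_\lambda}-\frac{\tau^2}{\kappa_\lambda^2}}\Big)+O(\ve^2).
\end{equation}

By the continuity in proposition \ref{bvp}, the solution admissible at $x$ with value $r$ is close to $u$. So it corresponds to a root of \eqref{root} with $\lambda=1$. Likewise, the solution admissible at $-x$ with value $r$, once reflected and conjugated, corresponds to a root with $\lambda=0$. The derivatives of these two functions at $x$ are $P(x,r)$ and $-\overline{P(-x,r)}$, and both have nonpositive imaginary part. By \eqref{taylor}, whenever the roots are not real, the relevant one is therefore $s_1$, respectively $s_0$.

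\medskip\noindent
\emph{2. The case $\kappa_-\ne\kappa_+$.} Take $\tau=1$, and $\eta$ strictly between $1/(2\kappa_-)$ and $1/(2\kappa_+)$. Then exactly one of the two solutions is real. By \eqref{B}, $B(x,r)$ has the sign of $\kappa_+-\kappa_-$.

Next take $\tau=0$ and $\eta=1$. By \eqref{slambda},
$$\im P(\pm x_0,r_0+\ve^2)=-\ve\sqrt{2/\kappa_\mp}+O(\ve^2).$$
Since $r_0=r_*(x_0)=r_*(-x_0)$, formula \eqref{B} shows that $B(x_0,r)$ has the sign of $\kappa_--\kappa_+$ for $r$ slightly larger than $r_0$. By continuity, $B$ has this sign also at points with $x$ slightly larger than $x_0$. This contradicts $(*)$.

\medskip\noindent
\emph{3. The case $\kappa_-=\kappa_+=\kappa$.} Fix $z_0$ with $\re z_0>0>\im z_0$, and take $\tau=\kappa\re z_0$ and $\eta=\kappa|z_0|^2/2$. Then $(x,r)\in G$, and $s_\lambda=\ve z_0+O(\ve^2)$ depends smoothly on $\lambda$. Let $U_\lambda$ be the solution with Cauchy data $(r_0+F_\lambda(s_\lambda),v_0+s_\lambda)$ at $x_0$, and define
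$$T_\lambda=\int_0^{s_\lambda}(v_0+s)F_\lambda'(s)\,ds+\int_{x_0}^x\mathcal L(U_\lambda).$$
By the first variation formula,
$$S(x,r)=\int_{-\infty}^{x_0}\mathcal L(u)+T_1,\qquad\overline{S(-x,r)}=\int_{x_0}^\infty\mathcal L(u)-T_0 .$$
So $B(x,r)=\im(T_1-T_0)$.

Since $U_\lambda(x)=r$ for all $\lambda$, the derivative in $\lambda$ of the second integral in $T_\lambda$ is $-(v_0+s_\lambda)\frac d{d\lambda}F_\lambda(s_\lambda)$. Differentiating the first one and integrating by parts, we obtain
$$\frac{dT_\lambda}{d\lambda}=-\int_0^{s_\lambda}(F_--F_+)(s)\,ds .$$
If $F_-\equiv F_+$, then $B(x,r)=0$, which contradicts $(*)$. Otherwise $F_--F_+=\beta s^j+O(s^{j+1})$, with $\beta$ real and nonzero and with $j\ge3$. In this case
$$B(x,r)=-\frac{\beta}{j+1}\,\ve^{j+1}\im z_0^{j+1}+O(\ve^{j+2}).$$
As $\arg z_0$ varies in $(-\pi/2,0)$, the number $\im z_0^{j+1}$ takes both signs. This again contradicts $(*)$, and the lemma is proved.
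\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $u$ have Morse index one. By lemmas \ref{ab} and \ref{nondeg},
$$r_*(b)=u(b)<r_*(-b),\qquad r_*(-a)=u(a)<r_*(a).$$
Corollary \ref{folds} then gives $b\in(0,\ell)+2\ell\Z$ and $a\in(-\ell,0)+2\ell\Z$. So the interval $(a,b)$ contains a point of $2\ell\Z$. After a lattice translation we may assume that $a<0<b$.

Now both $u$ and $u(-\,\cdot)$ are admissible at $0$, and they take the same value there. By proposition \ref{bvp} they coincide on $I_0$, so $u$ is even. Thus $u=u_c$, with $0<c<c_*(0)$ and $u_c'(0)=0$. On the interval $(0,c_*(0))$ we have
$$\frac d{dc}\,\frac{u_c'(0)}{u_c(0)}=\frac{(\varphi_c'u_c-\varphi_cu_c')(0)}{u_c(0)^2}=-\frac\sigma{u_c(0)^2}\int_{-\infty}^0u_c^p\varphi_c<0 .$$
Hence $c$ is uniquely determined. By section 2.1, ground states exist and have Morse index one. This proves the first two statements.

Finally, a nonzero element of $\ker L_u$ would be a multiple of both $\varphi^-$ and $\varphi^+$. Its first zero would be $b$ and its last zero would be $a$, which is impossible because $a<b$.
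\end{proof}

\section{Stability and instability of the positive standing waves}

Recall that $e^{i\om t}u$ is \emph{orbitally stable} if all solutions of \eqref{nls} starting close enough to $u$ in $H^1$ are global and remain as close as desired to the circle $\{e^{i\theta}u:\theta\in\R\}$. Otherwise it is \emph{orbitally unstable}.

\begin{cor}\label{final}
Let $p\ge3$ and let $V$ satisfy {\rm (V)}. Then:

\noindent
a) The map $\om\mapsto u_\om$ is of class $C^1$ from $(\om_0,\infty)$ to $H^1(\R)$. The standing wave $e^{i\om t}u_\om$ is orbitally stable if $\frac d{d\om}\|u_\om\|_2^2>0$, and it is orbitally unstable if $\frac d{d\om}\|u_\om\|_2^2<0$.

\noindent
b) For $\om>\om_0$, every solution of \eqref{stat} that is not a lattice translate of $u_\om$ gives an orbitally unstable standing wave. This applies, in particular, to every solution that is even about the top of a barrier.

\noindent
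c) For $\om>\om_0$, the stable and the unstable manifold of the origin for the time-$2\ell$ map of $u''=(V+\om)u-|u|^{p-1}u$ intersect transversally at the point $(u_\om(0),0)$.
\end{cor}

\begin{proof}
a) Since $L_{u_\om}$ is invertible, the implicit function theorem gives a local $C^1$ curve of even nonzero solutions of $-u''+(V+\om)u=\max\{u,0\}^p$. These are positive by \eqref{coer}, and they have Morse index one by continuity. By theorem \ref{main}, they are the ground states.

The operator $L_{u_\om}$ has one negative eigenvalue and trivial kernel. The operator $-\frac{d^2}{dx^2}+W-u_\om^\sigma$ is nonnegative, with kernel spanned by $u_\om$, because $u_\om>0$. Both have positive essential spectrum. Under these conditions, the theorem of Grillakis, Shatah and Strauss \cite{GSS} states that stability is decided by the sign of $\frac d{d\om}\|u_\om\|_2^2$, whenever this is nonzero.

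b) By theorem \ref{main}, such a solution $u$ has Morse index at least two. So the quadratic form of $L_u$ takes a negative value on the $L^2$-orthogonal complement of $u$. Ackermann and Weth \cite{AW} proved that, for bounded $V$ and $-\om$ below the essential spectrum of $-\frac{d^2}{dx^2}+V$, a positive standing wave with this property is orbitally unstable. A translate of $u_\om$ cannot be even about the top of a barrier, since it would then be periodic.

c) The tangent lines to the two manifolds are spanned by the Cauchy data of $\varphi^+$ and $\varphi^-$ at $0$. These are linearly independent, because $\ker L_{u_\om}=\{0\}$.
\end{proof}

Two questions remain open. The first concerns the powers $1<p<3$. Step 2 in the proof of proposition \ref{sign} breaks down for them, since the remainder in lemma \ref{top} is no longer small and $\sin2\alpha$ need not be positive. We do not know whether theorem \ref{main} holds in that range. The second is the sign of $\frac d{d\om}\|u_\om\|_2^2$. It depends on $p$ and $\om$ (see \cite{IW}), and we have not determined it.

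\begin{thebibliography}{99}

\bibitem{AW} Ackermann N., Weth T.: {\em Unstable normalized standing waves for the space periodic NLS}, Anal. PDE, {\bf 12}, 1177--1213 (2019).

\bibitem{AIM} Astala K., Iwaniec T., Martin G.: {\em Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, Princeton (2009).

\bibitem{Bi} Biane P.: {\em On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J., {\bf 46}, 705--718 (1997).

\bibitem{BL} Brezis H., Lieb E. H.: {\em A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc., {\bf 88}, 486--490 (1983).

\bibitem{BS} Brock F., Solynin A. Yu.: {\em An approach to symmetrization via polarization}, Trans. Amer. Math. Soc., {\bf 352}, 1759--1796 (2000).

\bibitem{BLS} Bugiera L., Lenzmann E., Sok J.: {\em On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs}, arXiv:1908.06774 (2019).

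\bibitem{CZR} Coti Zelati V., Rabinowitz P. H.: {\em Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math., {\bf 45}, 1217--1269 (1992).

\bibitem{D} Dupaigne L.: {\em Stable Solutions of Elliptic Partial Differential Equations}, Chapman \& Hall/CRC, Boca Raton (2011).

\bibitem{FW} Floer A., Weinstein A.: {\em Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal., {\bf 69}, 397--408 (1986).

\bibitem{FIK} Fukaya N., Ikeda M., Kikuchi H.: {\em Stability of standing waves for all frequencies to nonlinear Schr\"odinger equations with potentials in one dimension}, arXiv:2509.23016 (2025).

\bibitem{Ge} Gelfreich V. G.: {\em A proof of the exponentially small transversality of the separatrices for the standard map}, Comm. Math. Phys., {\bf 201}, 155--216 (1999).

\bibitem{GSS} Grillakis M., Shatah J., Strauss W.: {\em Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal., {\bf 74}, 160--197 (1987).

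\bibitem{G} Grossi M.: {\em On the number of single-peak solutions of the nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 19}, 261--280 (2002).

\bibitem{HAY} Hwang G., Akylas T. R., Yang J.: {\em Gap solitons and their linear stability in one-dimensional periodic media}, Physica D, {\bf 240}, 1055--1068 (2011).

\bibitem{IW} Ilan B., Weinstein M. I.: {\em Band-edge solitons, nonlinear Schr\"odinger/Gross--Pitaevskii equations, and effective media}, Multiscale Model. Simul., {\bf 8}, 1055--1101 (2010).

\bibitem{K} Keller J. B.: {\em On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math., {\bf 10}, 503--510 (1957).

\bibitem{LS} Lenzmann E., Sok J.: {\em A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, arXiv:1805.06294 (2018).

\bibitem{O} Osserman R.: {\em On the inequality $\Delta u\ge f(u)$}, Pacific J. Math., {\bf 7}, 1641--1647 (1957).

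\bibitem{P} Pankov A.: {\em Periodic nonlinear Schr\"odinger equation with application to photonic crystals}, Milan J. Math., {\bf 73}, 259--287 (2005).

\bibitem{PSK} Pelinovsky D. E., Sukhorukov A. A., Kivshar Yu. S.: {\em Bifurcations and stability of gap solitons in periodic potentials}, Phys. Rev. E, {\bf 70}, 036618 (2004).

\bibitem{Sa} Sauzin D.: {\em A new method for measuring the splitting of invariant manifolds}, Ann. Sci. \'Ecole Norm. Sup., {\bf 34}, 159--221 (2001).

\end{thebibliography}
\end{document}
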